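# A periodicity hub and its nested spirals in the Rössler equations: a proof for small $b$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Rössler equations have nested spirals of stable periodic orbits in the $(a,c)$ plane when $b$ is small. As $b\to0$ with $c$ proportional to $\log(1/b)$, the flow converges to an explicit impact system. That system has a nondegenerate hub, located by one scalar equation, at which its return map is conjugate to the full logistic map. The hub carries one logarithmic spiral for every binary word $W$ that is empty or begins with $1$, and each turn changes the orbit $C10^nW$ into $C10^{n+1}W$. Any finite number of turns of any finite set of these spirals is present in the Rössler equations for small enough $b$. The proof uses no numerical computation.

---

In the parameter planes of many dissipative flows, the windows of stable periodic motion link up into nested spirals around a point called a periodicity hub [1]. Gaspard, Kapral and Nicolis [2] traced such spirals to a saddle-focus homoclinic orbit and analysed them for infinitely contracting flows. Numerical studies of the Rössler system put the hub at the turning point of a homoclinic curve [3–5], and show period adding and geometric scaling of the "shrimp" along a spiral [6]. Jones [7] explained the shape of the hub by assuming a conjugacy with the logistic map. He attributed the spirals to a rotation of the reinjection point about the equilibrium, and followed the symbol sequences numerically up to period seven.

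These accounts rest on simulation or on model maps. Rigorous work on the equations themselves concerns period doubling [8], growth of entropy [9], SRB measures [10], and the consequences of an assumed heteroclinic knot [11]. We know of no proof that the equations contain the spirals. Here we give one for small $b$, with the symbolic rule for arbitrarily high periods. The rotation mechanism and the symbols $C,D$ come from [7]. The picture of a linear focus interrupted by pulses appears in the large-$c$ asymptotics of Fowler and McGuinness [12], and the delay before a pulse is an entry–exit effect [13].

The equations are [14]
$$\dot x=-y-z,\qquad \dot y=x+ay,\qquad \dot z=b+z(x-c).\tag{1}$$
Put $\varepsilon=1/c$ and $\kappa=\varepsilon\log(1/b)$. For fixed $b<1$, the pair $\mu=(a,\kappa)$ is a coordinate system on the $(a,c)$ plane. We take $0\le a\le 1/4$. With $X=\varepsilon x$, $Y=\varepsilon y$, $P=X-1$ and $V=\varepsilon\log(z/b)$, the flow on $z>0$ becomes
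$$\dot X=-Y-\varepsilon z,\qquad \dot Y=X+aY,\qquad \dot V=P+\varepsilon m,\tag{2}$$
where $z=e^{(V-\kappa)/\varepsilon}$ and $m=b/z=e^{-V/\varepsilon}$. We will prove that the limit $\varepsilon\to0$ is the following *impact system*.

- The point $q=(X,Y)$ obeys $\dot q=Bq=(-Y,\,X+aY)$.
- The height obeys $\dot V=P$, except that it rests on the *floor* $V=0$ while $P<0$.
- When $V$ reaches the *ceiling* $V=\kappa$ with $P>0$, a *spike* sends $q$ to $\tilde q=(2-X,Y)$.

The eigenvalues of $B$ are $a/2\pm i\omega$, with $\omega=\sqrt{1-a^2/4}$. One revolution multiplies $q$ by $\lambda=e^{\pi a/\omega}$. The form $Q(q)=\det(q,Bq)=X^2+aXY+Y^2$ satisfies $\dot Q=aQ$.

We use the section $\Sigma=\{X=0,\ Y<0\}$. The *amplitude* $M$ of a point of $\Sigma$ is the next maximum of $X$ on its linear orbit. Let $p\in\Sigma$ have amplitude $1$. Measuring time from that maximum, $X=Mu(t)$, where
$$\ddot u-a\dot u+u=0,\qquad u(0)=1,\quad \dot u(0)=0 .$$
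The *arch* is the time interval around $0$ on which $Mu>1$. Let $I_-(M,a)$ and $I_+(M,a)$ be the integrals of $Mu-1$ over its parts $t<0$ and $t>0$, and let $I=I_-+I_+$.

Define the critical amplitude $C$ by $I(C,a)=\kappa$. An orbit leaving the floor misses the ceiling if $M<C$, and *grazes* it if $M=C$. If $M>C$ it spikes and lands at a point $\tilde q(M)$. The return map is $f(M)=\lambda M$ for $M\le C$. For $M>C$, $f(M)$ is the amplitude at which the linear orbit of $\tilde q(M)$ next meets $\Sigma$.

A turn has symbol $0$ if $M<C$ and symbol $C$ if $M=C$. For $M>C$ it has symbol $1$, $D$ or $2$ according as the landing amplitude is locally decreasing, critical or increasing in $M$. Finally, put
$$\hat M=\lambda C,\qquad w(\mu)=\tilde q(\hat M),\qquad \kappa_h(a)=I_-(2,a).$$
Thus $w$ is the reinjection point of the critical orbit. Let $a_1<1/4$ solve $\lambda(a_1)=2$.

**Theorem.** *The equation $I(2/\lambda(a),a)=I_-(2,a)$ has exactly one root $a_*$ in $(0,a_1)$. Put $\mu_*=(a_*,\kappa_h(a_*))$ and $\lambda_*=\lambda(a_*)$. There are an invertible matrix $L$ and an integer $n_0$ with the following properties. Let $W$ be a binary word that is empty or begins with $1$. Let $\rho(W)$ be the length of its longest run of zeros, and let $\theta_W=2\pi(\rho(W)+n_0)$.*

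*(a) The impact system has a cycle through $C$ along an analytic spiral*
$$\mu_W(\theta)=\mu_*+r_W\,\lambda_*^{-\theta/2\pi}L\binom{\cos\theta}{\sin\theta}+O\big(\theta\lambda_*^{-\theta/\pi}\big),\qquad\theta\ge\theta_W,\tag{3}$$
*with error uniform in $W$. Different words give disjoint spirals. The radii $r_W$ are dense in $[2/\lambda_*,2]$ and are arranged in the unimodal order of the words $WC$. As $\theta$ runs from just above $2\pi n$ to just above $2\pi(n+1)$, the word of the cycle changes as*
$$C20^nW\to CD0^nW\to C10^nW\to CD0^nW\to C20^nW\to C20^{n+1}W.\tag{4}$$

*(b) Fix $\theta_W\le\theta_1<\theta_2$. For every sufficiently small $b$, system (1) has a compact connected family of periodic orbits, labelled continuously by $\theta$, whose labels fill $[\theta_1,\theta_2]$. Both nontrivial Floquet multipliers of each orbit have modulus less than $e^{-c/50}$. As $b\to0$, the parameters $(a,\log(1/b)/c)$ and the orbits converge to $\mu_W(\theta)$ and its cycle, uniformly in $\theta$.*

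*(c) Fix a compact interval in $(a_*,a_1)$. For every sufficiently small $b$ there is a connected set of parameters, covering this interval of $a$, at which the inner equilibrium of (1) has a Shilnikov homoclinic orbit. As $b\to0$ this set converges to the curve $\kappa=\kappa_h(a)$.*

The hub is therefore at $a\to a_*$, $c\sim\log(1/b)/\kappa_h(a_*)$, where the homoclinic curve of (c) ends. The theorem is asymptotic. We do not compute $n_0$ or the bound on $b$, so we do not certify the value $b=0.2$ or the lowest periods treated in [7]. For a given $b$ we obtain finitely many turns.

We first locate the hub. Below, $K$ and $k$ denote positive constants.

**Lemma 1.** *The function $\Phi(a)=I(2/\lambda(a),a)-I_-(2,a)$ has negative derivative on $(0,a_1)$ and exactly one zero $a_*$ there. Moreover $w(\mu_*)=0$ and $Dw(\mu_*)$ is invertible.*

*Proof.* We have $\Phi(0)=I_-(2,0)>0$ and $\Phi(a_1)=-I_-(2,a_1)<0$. The function $v=\partial_au$ solves $\ddot v-a\dot v+v=\dot u$ with zero initial data, and $\dot u=-e^{at/2}\sin(\omega t)/\omega$. Hence
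$$v(t)=-\int_0^t\dot u(t-\tau)\,\dot u(\tau)\,d\tau .$$
This is negative on $(0,\pi/\omega)$ and positive on $(-\pi/\omega,0)$. Now $\partial_aI_\pm=M\int v\,dt$ over the corresponding half of the arch. So $\partial_aI_+<0$, while $\partial_aI_-$ is positive and increases with $M$. With $M=2/\lambda<2$,
$$\Phi'=-\frac{M\lambda'}{\lambda}\,\partial_MI(M)+\partial_aI_+(M)+\big[\partial_aI_-(M)-\partial_aI_-(2)\big]<0 .$$

The spike time $t_e$ solves $\int_0^{t_e}(Mu-1)\,dt=\kappa-I_-(M,a)$, and $\tilde q=(2-Mu(t_e),\,-M\dot u(t_e))$. For every $a$, at $M=2$ and $\kappa=\kappa_h(a)$, this gives $t_e=0$, $\tilde q=0$ and
$$d\tilde q=\big(-dM,\ 2\,d[\kappa-I_-(M,a)]\big).\tag{5}$$
At $\mu_*$ we have $\hat M=2$, so $w=0$. Use $(\hat M,a)$ as coordinates, with $\kappa=I(\hat M/\lambda,a)$. On the line $\hat M=2$ the bracket in (5) equals $\Phi(a)$. The Jacobian of $w$ is therefore $-2\Phi'(a_*)>0$. ∎

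The proof also gives $\kappa_h(a)\ge\kappa_h(0)=\sqrt3-\pi/3>1/2$. In addition $\kappa_h(a)<\pi/\omega$, because $2u-1\le1$ on an arch shorter than $\pi/\omega$.

From now on $\mu$ is near $\mu_*$, except in the proof of (c). By (5), the vector $d=\partial_M\tilde q$ at the hub has two negative components. Fix a small $\delta>0$. For $C<M\le2-\delta$ we have $I_-(M,a)<\kappa$, so $\tilde q$ lies in the open first quadrant. For $2-\delta\le M\le\hat M$, the point $\tilde q$ is near the origin and $\partial_M\tilde q$ is near $d$.

In all cases the orbit spends a time $\pi/\omega>\kappa$ in $X\le0$ before its next arch. It therefore returns to the floor first, and $f$ does describe the impact system.

We now turn to the unimodal structure, which was an assumption in [7].

**Lemma 2.** *If $C<M\le\hat M$ and $\tilde q(M)$ lies in the open first quadrant, then $f'(M)\le-\lambda^{1/2}$ and $|\partial_\mu f|\le K|f'|$.*

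*Proof.* Let $(1,Y_0)$ be the start of the arch and $q=(X,Y)$ the point just before the spike. Let $J=\int X\,dt$ between them. Since $X=\dot Y+a\dot X$, we have $J=Y-Y_0+aP$.

Differentiating the equation for $t_e$ gives $M\partial_Mt_e=-J/P$, so $M\partial_Mq=q-(J/P)Bq$. Amplitude is constant along linear orbits between crossings of $\Sigma$, and is homogeneous of degree one. Its logarithmic derivative at $\tilde q$ in a direction $e$ is thus $\det(e,B\tilde q)/Q(\tilde q)$. Hence $Mf'/f=N/Q(\tilde q)$, where
$$N=\det(M\partial_M\tilde q,\,B\tilde q)=Y^2-X(2-X+aY)-\frac{2JY(1+aY)}{P}.\tag{6}$$

By hypothesis $Y>0$ and $0<P<1$. On the rising half of the arch $X^2+Y^2$ increases. So $\dot X\le\sqrt{M^2-1}\le2$ there, and $\ddot X=a\dot X-X\le-1/2$. It follows that
$$Y_0^2=-2\int_1^M\ddot X\,dX\ge M-1\ge P^2,$$
and therefore $J\ge Y+P$. Put $R=X(2-X)+aY+Y^2$. Then (6) gives $-N\ge R+2PY$, while Lagrange's identity gives
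$$Q(q)\,Q(\tilde q)=R^2+(2\omega PY)^2 .$$
Thus $N<0$ and $|N|\ge\sqrt{Q(q)Q(\tilde q)}$, so
$$|f'|\ge\frac{f}{\sqrt{Q(\tilde q)}}\cdot\frac{\sqrt{Q(q)}}{M}\ge\lambda^{1/2}.$$
The second factor is $e^{at_e/2}\ge1$. The first is at least $\lambda^{1/2}$, because $\tilde q$ needs at least half a revolution to reach $(f,0)$.

Next, $\partial_\mu t_e=O(1/P)$, so $\partial_\mu f=O(1/P)$. For small $P$, the inequality $Q(q)\ge C^2>1$ keeps $Y$ away from zero. Since (6) gives $|N|\ge JY/P$ and $J\ge\kappa$, we obtain $|f'|\ge k/P$ for small $P$. For the remaining $P$ we use $|f'|\ge1$. ∎

At the hub the lemma applies for all $C<M<2$. There $f$ maps each of $[0,C]$ and $[C,2]$ onto $[0,2]$, with $|f'|\ge\lambda_*^{1/2}>1$. It is therefore conjugate to the full tent map, and so to $x\mapsto4x(1-x)$.

The transition line between two and three branches is the zero set of $\hat N(\mu)=N(\hat M,\mu)$.

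**Lemma 3.** *The set $\hat N=0$ is an analytic curve through $\mu_*$. Where $\hat N<0$, the map $f$ is continuous and unimodal on $[0,\hat M]$. Where $\hat N>0$, the function $N$ has one zero $D\in(C,\hat M)$, at which a third branch begins. If $w\in\Sigma$, then $\hat N>0$.*

*Proof.* With $B_*=B(a_*)$, formula (6) gives
$$\hat N=2\det(d,B_*w)+O(|w|^2).\tag{7}$$
Since $Dw(\mu_*)$ is invertible, $\hat N=0$ is a regular curve. At the hub $\partial_MN=2Q(d)>0$, so $N$ increases on $[2-\delta,\hat M]$. By Lemma 2 it is negative on $(C,2-\delta]$. This determines the branches.

The map $f$ is continuous at $C$, because the jump $2P$ vanishes there. It can fail to be smooth for $M>C$ only where $\tilde q=(0,-r)$ with $r\ge0$. Such a point has $M\ge2-\delta$, so both components of $e=M\partial_M\tilde q$ are negative. Then $N=-r(ae_X+e_Y)\ge0$, with strict inequality if $r>0$. This proves the remaining claims. ∎

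The spirals now come from the rotation of $w$ about the origin.

*Proof of (a).* Let $(C,M_1)$ be the maximal subinterval of $(C,\hat M)$ on which $\tilde q$ lies in the open first quadrant. Both components of $d$ are nonzero, so $\hat M-M_1=O(|w|)$ and $\tilde q(M_1)=O(|w|)$. Hence the decreasing branch of $f$ has an inverse $g_1$, defined on $(K|\mu-\mu_*|,\hat M)$ with values in $(C,\hat M)$. The other inverse is $g_0(M)=M/\lambda$. By Lemma 2, both contract by at least $\lambda^{-1/2}$ and have bounded $\mu$-derivatives.

For $W=W_1\dots W_l$, put
$$r_W(\mu)=g_{W_1}\circ\dots\circ g_{W_l}(C)\in[C,\hat M).$$
All intermediate points are at least $C\lambda^{-\rho(W)}$. So $r_W(\mu)$ is defined and analytic for $|\mu-\mu_*|\le k\lambda_*^{-\rho(W)}$. Summing a geometric series bounds its gradient independently of $W$.

Consider the equation
$$w(\mu)=r_W(\mu)\,e^{-\theta B/\omega}p .\tag{8}$$
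It says that the critical orbit lands at $w$, rotates through the angle $\theta$, and then follows $W$ back to $C$. Here
$$e^{-\theta B/\omega}p=\lambda^{-\theta/2\pi}\big[\cos\theta\;p-\omega^{-1}\sin\theta\;(B-a/2)p\big].$$
Write $w=Dw(\mu_*)(\mu-\mu_*)+O(|\mu-\mu_*|^2)$. Then (8) becomes a fixed point problem for $\mu$ on the ball $|\mu-\mu_*|\le K\lambda_*^{-\theta/2\pi}$, with Lipschitz constant $O(\theta\lambda_*^{-\theta/2\pi})$.

If $n_0$ is large and $\theta\ge\theta_W$, this ball lies in the domain of $r_W$ and the map is a contraction of it. Its fixed point $\mu_W(\theta)$ is analytic and satisfies (3). In that formula $r_W=r_W(\mu_*)$, and $L$ is $Dw(\mu_*)^{-1}$ times the matrix with columns $p$ and $-\omega_*^{-1}(B_*-a_*/2)p$.

Suppose $\mu_W(\theta)=\mu_{W'}(\theta')$. By (8), $\theta-\theta'\in2\pi\mathbb Z$ and $r_W(\mu)/r_{W'}(\mu)$ is the corresponding power of $\lambda$. Both radii lie in $[C,\lambda C)$, so they are equal. Hence $\theta=\theta'$ and $W=W'$.

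At the hub the $r_W$ are exactly the iterated preimages of $C$ in $[C,2)$. They are dense because $f$ is expanding, and they are ordered by their itineraries $WC$ [15].

For $2\pi n<\theta<2\pi(n+1)$, the orbit of $w$ crosses $\Sigma$ at the amplitudes $r_W(\mu)\lambda^{-j}$, for $j=n,\dots,0$. The first $n$ of these are below $C$. The word is therefore $CS0^nW$, where $S$ is $1$, $D$ or $2$ according to the sign of $\hat N$.

Differentiating (8) gives $dw/d\theta=-Bw/\omega+O(\theta|w|^2)$ along the spiral. By (7), the function $\lambda_*^{\theta/2\pi}\hat N(\mu_W(\theta))$ is then $C^1$-close to a nonzero sinusoid of period $2\pi$. It has two simple zeros per turn, and by Lemma 3 it is positive at multiples of $2\pi$. This proves (4). ∎

The bound $n\ge\rho(W)+n_0$ is optimal up to the constant $n_0$. In the two-branch region $f(\hat M)$ is the lowest point of the critical orbit, so a word $C10^nW$ can occur only if $n\ge\rho(W)$.

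It remains to pass from the impact system to (1). Consider a finite orbit of the impact system from $\Sigma$ to $\Sigma$ with these properties:

- It starts with amplitude at most $3$ and $|V|\le1/24$. A negative $V$ is reset to $0$.
- It reaches the floor before each arch.
- It ends on the floor.

Let $F_0(M)$ be its section map. Let $F(M,V)$ be the corresponding section map of (2), and write $F_{ij}$ for the entries of $DF$. Put $\chi=e^{-1/(25\varepsilon)}$, and let $j=\int\varepsilon z\,dt$ along the solution.

**Lemma 4.** *Let $\varepsilon\to0$, with parameters and initial points converging to those of such an orbit, and with $\kappa>1/2$.*

*(i) The solutions converge uniformly away from $t=0$ and from the contacts with the ceiling. Also $F\to(F_0,0)$, and $j$ tends to the sum of the jumps $2P$.*

*(ii) If the orbit does not graze, then $F_{11}\to F_0'$, and the columns of $DF$ are $O(1)$ and $O(\chi)$.*

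*(iii) In every case the columns of $DF$ are $O(e^{j/2\varepsilon})$ and $O(\chi e^{j/2\varepsilon})$.*

Since the limit is taken along arbitrary convergent sequences, these statements are uniform on compact families of orbits.

*Proof.* Put $A=(P^2+2\varepsilon^2z)^{1/2}$. Then $A\dot A=-PY+\varepsilon^2b$, so the derivative of $(A^2+b)^{1/2}$ is at most $|Y|+1$ in modulus. Together with $\dot Y=1+P+aY$, this makes $(A^2+b)^{1/2}$ and $Y$ bounded and Lipschitz, uniformly in $\varepsilon$. In particular $V\le\kappa+o(1)$.

Solving the linear equation for $z$ gives
$$e^{V(t)/\varepsilon}=e^{[V(0)+\int_0^tP]/\varepsilon}+\int_0^te^{\frac1\varepsilon\int_\tau^tP}\,d\tau .\tag{9}$$
As $P$ is bounded, $\varepsilon m$ and $\dot V$ are bounded for $t\ge1/6$. The variational equations for $(\xi,\eta,\nu)=(\delta X,\delta Y,\delta V)$ are
$$\dot\xi=-\eta-z\nu,\qquad\dot\eta=\xi+a\eta,\qquad\dot\nu=\xi-m\nu.\tag{10}$$

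*Below the ceiling.* While $V\le\kappa-k$, the value of $z$ is exponentially small, so $q$ follows the linear flow up to an exponentially small error. Laplace's estimate in (9) gives
$$V(t)\to\max\Big\{V(0)+\int_0^tP,\ \max_{0\le\tau\le t}\int_\tau^tP\Big\}.$$
This is the floor rule. It also keeps the solution below the ceiling for as long as the limiting orbit stays there.

Because $m>0$, solutions of (10) stay bounded on such a piece, and $(\xi,\eta)$ follows the linear flow in the limit. Let $t_0$ be the start of an arch, and let $t>t_0$ lie in that arch. We have
$$\varepsilon\int_\tau^tm=V(t)-V(\tau)-\int_\tau^tP .$$
For $\tau<t_0$ the right side has a positive limit, since the limiting orbit rests on the floor just before $t_0$. So $\int_\tau^tm\to\infty$. For $\tau>t_0$, the function $m$ is exponentially small on $[\tau,t]$. Variation of constants and dominated convergence now give $\nu(t)\to\int_{t_0}^t\xi$. This is the variation of $V$ in the impact system.

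*Through a spike.* Define $s$ by $P=-AT$, where $T=\tanh(s/2\varepsilon)$. Then $2\varepsilon^2z=A^2(1-T^2)$, and (2) becomes exactly
$$\dot A=YT+\frac{\varepsilon^2b}{A},\qquad\dot Y=1-AT+aY,\qquad\dot s=A+\frac{2\varepsilon Y}{A}-\varepsilon mT,\tag{11}$$
with $m=2\varepsilon^2b\cosh^2(s/2\varepsilon)/A^2$. Choose $s_0<\kappa$ so small that $A$ stays away from zero on $|s|\le s_0$. There $m$ and its $A$-derivative are exponentially small.

Take $s$ as the independent variable. The right sides and their derivatives in $(A,Y)$ are bounded. For each $s\ne0$ they converge to those obtained by setting $\varepsilon=0$ and $T=\operatorname{sign}s$. By Gronwall's inequality, the transition map from $s=-s_0$ to $s=s_0$ converges in $C^1$.

Near these two sections, $A\to|P|$ and $|s|\to\kappa-V$ in $C^1$. The limiting transition is thus linear motion with one reflection $P\mapsto-P$ at the ceiling, as in the impact system.

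*Through a grazing.* Let $t_g$ be the grazing time, at which $P=0$ and $Y=Y_g>0$. Convergence before $t_g$ and the Lipschitz bounds give $(A,Y,V)(t_g)\to(0,Y_g,\kappa)$. On a fixed short interval after $t_g$ we have $\dot P\le-Y\le-Y_g/2$ and $\varepsilon m\to0$. Hence
$$V(t)\le\kappa-\tfrac14Y_g(t-t_g)^2+o(1).$$
For any small $\tau>0$, the solution is therefore below the ceiling from time $t_g+\tau$ on. At that time it is within $O(\tau)+o(1)$ of the grazing point. Letting $\tau\to0$ proves convergence past $t_g$. Integrating the equation for $\dot X$ gives the limit of $j$, and (i) follows.

*The columns.* On $[0,1/6]$ the limiting orbit has $X\le1/2$ and reaches the floor. So $\varepsilon\int_0^{1/6}m\ge1/12-1/24-o(1)$, and $z=O(\chi)$ on this interval. By (10), the initial vector $(0,0,1)$ has size $O(\chi)$ at $t=1/6$.

If there is no grazing, the later evolution is a composition of the pieces treated above. This proves (ii). In general, (10) and $m>0$ show that the Euclidean norm of $(\xi,\eta,\nu)$ grows at a rate of at most $2+z/2$. This proves (iii). In both cases, projecting onto the final section costs a bounded factor, because the vector field is bounded and transverse there. ∎

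The limiting map has a corner at $C$, so its cycles have no multiplier that could be continued. We use a degree argument instead.

*Proof of (b).* Replace $r_W(\mu)$ by $r_W(\mu)+\sigma$ in (8). For small $|\sigma|$, the implicit function theorem gives a solution $\mu(\theta,\sigma)$ with $\mu(\theta,0)=\mu_W(\theta)$.

Split the cycle into two passages. The first is the grazing turn, from amplitudes near $C$ to amplitudes near $\hat M$. Call its section map $G$; its limit is $G_0=f$. The second is the rest of the cycle, from near $\hat M$ back to near $C$. Call its section map $H$, with limit $H_0$. The second passage does not graze. It ends at the crossing of $\Sigma$ near a time that varies continuously with $\theta$.

The value $H_0(\hat M)$ is the image of $r_W(\mu)+\sigma$ under the branches listed in $W$. It equals $C$ at $\sigma=0$ and is strictly monotone in $\sigma$. So for small $\sigma_0$, the difference $H_0(\hat M)-C$ has opposite signs at $\sigma=\pm\sigma_0$, for all $\theta\in[\theta_1,\theta_2]$.

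Choose $\delta_1$ so small that $H_0(f(M))-M$ keeps these signs for $|M-C|\le\delta_1$. Require also that the jump $2P$ in the first passage be less than $1/100$. On the box
$$|M-C|\le\delta_1,\qquad|V|\le1/24,\qquad|\sigma|\le\sigma_0,$$
consider the continuous map
$$\Psi_\theta=\big(G_{11},\ (H\circ G)_V-V,\ (H\circ G)_M-M\big).$$
For small $b$, Lemma 4 gives the following signs.

- The first component is positive at $M=C-\delta_1$, where it tends to $\lambda$. It is negative at $M=C+\delta_1$, by Lemma 2.
- The second component tends to $\mp1/24$ at $V=\pm1/24$.
- The third component has opposite signs at $\sigma=\pm\sigma_0$.

So $\Psi_\theta$ has no zeros on the boundary of the box, and its degree is $\pm1$ for every $\theta$. Under these two conditions, the Leray–Schauder continuation theorem [16] gives a compact connected set of zeros meeting both $\theta=\theta_1$ and $\theta=\theta_2$. Each zero is a periodic orbit of (1) with $G_{11}=0$.

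In the first passage $j\le1/50$. By Lemma 4(iii), the columns of $DG$ are $O(\chi^{-1/4})$ and $O(\chi^{3/4})$. By Lemma 4(ii), those of $DH$ are $O(1)$ and $O(\chi)$. Since $G_{11}=0$,
$$\operatorname{tr}(DH\,DG)=H_{12}G_{21}+H_{21}G_{12}+H_{22}G_{22}=O(\chi^{3/4}),$$
and $\det(DH\,DG)=O(\chi^{3/2})$. Both multipliers are therefore $O(\chi^{3/4})=O(e^{-3c/100})$, which is less than $e^{-c/50}$ for small $b$.

Finally, let $\sigma_0$ and $\delta_1$ tend to zero sufficiently slowly as $b\to0$. This gives convergence to $\mu_W(\theta)$ and its cycle. ∎

Stable orbits persist under small changes of $(a,c)$, so each family lies in one connected periodic window. Finitely many words can be treated with the same $b$, which gives the nested spirals.

The family also contains the doubly critical orbits that mark the centres of shrimp. Along it, $H_{11}$ converges uniformly to $H_0'(\hat M)$, which is $\hat N$ times a factor of constant sign. So $H_{11}$ changes sign across each crossing of the transition line in $(\theta_1,\theta_2)$. By connectedness, near each crossing there is an orbit with $G_{11}=H_{11}=0$. By (3), the distances of successive crossings from the hub have limiting ratio $\lambda_*^{-1/2}$. This is the scaling law observed in [6].

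*Proof of (c).* Put $Z=\varepsilon^2z$. In the fast time $t/\varepsilon$,
$$X'=-Z-\varepsilon Y,\qquad Z'=ZP+\varepsilon^3b,\qquad Y'=\varepsilon(X+aY).$$
At $\varepsilon=0$ the half-plane $Z=0$, $X<1$ consists of normally attracting equilibria. By Fenichel's theorem [17], a compact part of it persists as a slow manifold with stable fibres, depending continuously on the parameters.

The plane $Z=0$ is invariant when the term $\varepsilon^3b$ is dropped. So the slow manifold is a graph $Z=O(\varepsilon^3b)$ in $C^1$, and its flow is $C^1$-close to $\dot q=Bq$. Over the disc $Q\le1/16$ it is therefore part of the unstable manifold of the inner equilibrium. Backward orbits on it stay in $|X|\le1/2$, and (9) shows that $V\to0$ there.

The stable manifold of the equilibrium is its fibre. It converges to the curve $Y=0$, $Z=X-X^2/2$. It thus crosses $X=1$, which is the section $s=0$, at a point with $(A,Y)\to(1,0)$.

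Take $(M,\kappa)$ near $(2,\kappa_h(a))$. Start on the unstable manifold, on $\Sigma$, at amplitude $M\lambda^{-l}$, where $l$ is fixed and large. Since $\Phi(a)<0$, we have $M/\lambda<C$, so the first spike occurs at amplitude $M$. By the proof of Lemma 4, this orbit crosses $s=0$ at a point with $(A,Y)\to(1-\tilde q_X,\tilde q_Y)$.

The difference between the two crossing points thus converges uniformly to $(-\tilde q_X,\tilde q_Y)$. By (5), this function of $(M,\kappa)$ has a nondegenerate zero at $(2,\kappa_h(a))$. The continuation theorem, with $a$ as the parameter, gives the required connected set of homoclinic orbits. The eigenvalues of the equilibrium are $-c(1+o(1))$ and $a/2\pm i\omega+o(1)$, so Shilnikov's condition holds. ∎

We close by comparing (4) with the sequences found numerically in [7]. The transition $C100\to C200\to C1000$ has the form (4) with $W$ empty, and $CD0111\to CD00111$ has that form with $W=111$. A more complicated rule was expected there for higher periods. Near the hub and for small $b$, one rule covers them all: each turn inserts a zero immediately after the reinjection and leaves $W$ unchanged. The point of the turn at which the zero appears depends on the section, but the gain of one zero per turn does not. The tails of length $l\ge1$ give $2^{l-1}$ distinct spirals.

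## References

1. C. Bonatto and J. A. C. Gallas, Phys. Rev. Lett. **101**, 054101 (2008).
2. P. Gaspard, R. Kapral and G. Nicolis, J. Stat. Phys. **35**, 697 (1984).
3. R. Barrio, F. Blesa, S. Serrano and A. Shilnikov, Phys. Rev. E **84**, 035201 (2011).
4. R. Vitolo, P. Glendinning and J. A. C. Gallas, Phys. Rev. E **84**, 016216 (2011).
5. S. Malykh, Y. Bakhanova, A. Kazakov, K. Pusuluri and A. Shilnikov, Chaos **30**, 113126 (2020).
6. R. O. Medrano-T. and I. L. Caldas, arXiv:1012.2241.
7. T. D. Jones, arXiv:1201.4343.
8. D. Wilczak and P. Zgliczyński, arXiv:0712.1123.
9. D. Wilczak, S. Serrano and R. Barrio, arXiv:2504.04887.
10. T. Caby, arXiv:2611.23279.
11. E. Igra, arXiv:2306.04772 and arXiv:2312.13840.
12. A. C. Fowler and M. J. McGuinness, ANZIAM J. **65**, 93 (2023).
13. P. De Maesschalck and S. Schecter, arXiv:1511.01815.
14. O. E. Rössler, Phys. Lett. A **57**, 397 (1976).
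15. N. Metropolis, M. L. Stein and P. R. Stein, J. Combin. Theory A **15**, 25 (1973).
16. J. Leray and J. Schauder, Ann. Sci. École Norm. Sup. **51**, 45 (1934).
17. N. Fenichel, J. Differential Equations **31**, 53 (1979).
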